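# A Short Proof of the Matrix Reciprocal-Inversion Transform for MIMO Interference Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rate of a multi-stream multi-input multi-output (MIMO) link is the log-determinant of the identity plus a matrix ratio. Jiao, Yi, Jin, and Caire recently expressed it as the maximum, over an auxiliary matrix, of an inverse quadratic form. This matrix reciprocal-inversion transform (RIT) is the basis of their surrogate-enhanced fractional programming (SEFP). Its proof lifts a scalar bound along the eigenvectors of the auxiliary matrix and then reassembles the pieces through an operator equation. We give a shorter, self-contained proof. After one change of coordinates, the rate and the transform are sums with the same nonnegative numerators. The denominators of the first are values of the concave function $t/\log(1+t)$, and those of the second are values of its tangent lines. Comparing the sums term by term proves the theorem in every rank and identifies all optimal auxiliary matrices by one linear equation. The matrix SEFP theorem follows by completing a square.

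**Index Terms:** Fractional programming (FP), reciprocal-inversion transform (RIT), weighted sum-rate (WSR), minorization-maximization (MM), logarithmic mean.

## I. Introduction

Scheduling, power control, and beamforming in interference networks are commonly posed as weighted sum-rate (WSR) maximization. The objective is nonconvex, and most iterative methods handle it by writing each rate as a maximum over auxiliary variables. Freezing these variables gives a tractable lower bound that is exact at the current point.

The established representations come from two lines of work. The weighted minimum mean-square error (WMMSE) method uses the relation between rate and estimation error [3], [4]. Fractional programming (FP) combines a Lagrangian dual transform with the quadratic transform (QT) [5], [6]. Both are instances of minorization-maximization (MM) [6], [7]. Tighter bounds have appeared recently in both lines: XMMSE uses an integral formula for the rate [8], and scalar SEFP uses the reciprocal-inversion transform (RIT) [2]. Khan [9] and Shen [10] obtain still tighter, nonquadratic surrogates by convex conjugation in the interference variable.

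The work closest to ours is that of Jiao, Yi, Jin, and Caire [1], who extended the RIT to matrix ratios. Their main theorem, [1, Thm. 1], has to allow an auxiliary matrix that does not commute with the ratio. Its proof occupies three appendices and imports the scalar bound of [2]. A second route to the matrix inequality, through XMMSE, is implicit in [1, Sec. IV]. We know of no other proof, and we ask how much of this machinery the theorem needs.

It needs only the spectral theorem and the fact that a concave function lies below its tangents. The contributions are as follows.

- We prove the matrix RIT by diagonalizing its Kronecker matrix with one congruence. No result of [1] or [2] is assumed, and the scalar bound is proved along the way.
- We show that the optimal auxiliary matrices are the positive definite solutions of one linear equation. This gives both cases of [1, Thm. 1], and also shows that the optimizers listed there for a singular ratio are the only ones.
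- We read off the matrix SEFP theorem [1, Thm. 2], including its closed-form update, in the same coordinates.

Section II sets up the problem and proves the scalar bound. Section III states the two theorems, whose proofs are in Appendices A and B. Section IV compares the argument with earlier ones, and Section V concludes.

**Notation:** The transpose, conjugate transpose, entrywise conjugate, and pseudo-inverse of $A$ are $A^T$, $A^H$, $\bar A$, and $A^\dagger$. The set of $d\times d$ Hermitian positive definite matrices is $\mathbb H_{++}^d$. The operator $\operatorname{vec}$ stacks columns, and $\otimes$ is the Kronecker product. Logarithms are natural. An underline denotes a collection indexed by $m$, and we drop $m$ when discussing a single term.

## II. Preliminaries

Consider the problem

$$
\max_{x\in\mathcal X}\ J(x)\triangleq\sum_{m=1}^M\omega_m\log\det(I+R_m),\qquad R_m\triangleq S_m^HF_m^{-1}S_m,
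\tag{1}
$$

where $\omega_m\ge0$, and where $S_m\in\mathbb C^{n_m\times d_m}$ and $F_m\in\mathbb H_{++}^{n_m}$ are arbitrary functions of $x$. No assumption is made on the rank of $S_m$ or on the relative size of $n_m$ and $d_m$.

### A. The Scalar RIT as a Tangent Line

The RIT is built from the functions

$$
b(\gamma)\triangleq(1+\gamma)\log(1+\gamma)-\gamma,\qquad c(\gamma)\triangleq(1+\gamma)\log^2(1+\gamma),\qquad\gamma>0 .
\tag{2}
$$

Both arise from the logarithmic mean of $1$ and $1+t$,

$$
h(t)\triangleq\int_0^1(1+t)^s\,ds>0,\qquad t\ge0 .
$$

Evaluating the integral gives

$$
\log(1+t)=\frac{t}{h(t)},\qquad t\ge0 .
\tag{3}
$$

**Lemma 1 (Tangent Bound).** *For $\gamma>0$ and $t\ge0$,*

$$
h(t)\le\ell_\gamma(t)\triangleq\frac{\gamma^2+b(\gamma)t}{c(\gamma)},
\tag{4}
$$

*with equality if and only if $t=\gamma$.*

*Proof.* The function $(1+t)^s$ is strictly concave in $t$ for $0<s<1$, so $h$ is strictly concave. Differentiating $h(t)=t/\log(1+t)$ gives $h'(\gamma)=b(\gamma)/c(\gamma)$ and $h(\gamma)-\gamma h'(\gamma)=\gamma^2/c(\gamma)$. Thus $\ell_\gamma$ is the tangent to $h$ at $\gamma$. ∎

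By (3), the lemma yields $\log(1+t)\ge t/\ell_\gamma(t)$, which is the scalar RIT bound [2, Cor. 1].

### B. Why Does Noncommutativity Cause No Difficulty?

The auxiliary matrix $\Gamma$ and the ratio $R$ both act on the stream space $\mathbb C^d$, and in general they have no common eigenbasis. The transform, however, is built on the map

$$
Y\mapsto FY\Gamma^2+SS^HYb(\Gamma),\qquad Y\in\mathbb C^{n\times d}.
$$

Here the data $F$ and $SS^H$ act on the left, while $\Gamma$ acts on the right. The two sides can therefore be diagonalized independently. The rate can also be computed on the left, because $\det(I+R)=\det(I+F^{-1}SS^H)$. Any misalignment between $\Gamma$ and $R$ then appears only in nonnegative weights, which turn out to be the same for the rate and for the transform.

### C. Standard Matrix Facts

For a Hermitian matrix $X=U\operatorname{diag}(\lambda_j)U^H$ with $U$ unitary, we write $f(X)\triangleq U\operatorname{diag}(f(\lambda_j))U^H$. Besides the spectral theorem, we use only

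$$
\begin{gathered}
\operatorname{vec}(AXB)=(B^T\otimes A)\operatorname{vec}(X),\qquad (A\otimes B)(C\otimes E)=AC\otimes BE,\\
\det(I+AB)=\det(I+BA).
\end{gathered}
\tag{5}
$$

## III. The Matrix RIT and Matrix SEFP

### A. The Matrix RIT

For $\Gamma_m\in\mathbb H_{++}^{d_m}$, define as in [1]

$$
a_m\triangleq\operatorname{vec}\big(S_mc(\Gamma_m)^{1/2}\big),\qquad
D_m\triangleq(\Gamma_m^2)^T\otimes F_m+b(\Gamma_m)^T\otimes S_mS_m^H .
\tag{6}
$$

**Theorem 1 (Matrix RIT).** *Each $D_m$ is positive definite, and for every $x\in\mathcal X$,*

$$
J(x)=\max_{\{\Gamma_m\succ0\}}J_R(x,\underline\Gamma),\qquad
J_R(x,\underline\Gamma)\triangleq\sum_{m=1}^M\omega_m\,a_m^HD_m^{-1}a_m .
\tag{7}
$$

*Hence (1) is equivalent to maximizing $J_R$ jointly over $x$ and $\underline\Gamma$. The maximum in (7) is attained if and only if every term of positive weight satisfies*

$$
S(\Gamma-R)=0 .
\tag{8}
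$$

*The positive definite solutions of (8) are as follows.*

1. *If $R\succ0$, the unique solution is $\Gamma=R$.*
2. *If $R$ is singular, let $R=P\operatorname{diag}(\lambda_1,\dots,\lambda_\kappa,0,\dots,0)P^H$ with $P$ unitary and all $\lambda_j>0$. Then every matrix*

$$
\Gamma=P\operatorname{diag}(\lambda_1,\dots,\lambda_\kappa,\eta_{\kappa+1},\dots,\eta_d)P^H,\qquad\eta_j>0,
\tag{9}
$$

*is a solution. Conversely, every solution has this form for some such $P$.*

*Proof.* See Appendix A. ∎

This is [1, Thm. 1], with the criterion (8) and the converse in part 2 added.

**Remark 1 (Other utilities).** The logarithm enters the proof only through (3) and Lemma 1. Let $h$ be any positive, strictly concave, differentiable function on $[0,\infty)$, and put $\alpha(t)=h(t)-th'(t)$. The same proof gives

$$
\operatorname{tr}\big[R\,h(R)^{-1}\big]=\max_{\Gamma\succ0}\ \operatorname{vec}(S)^H\big[\alpha(\Gamma)^T\otimes F+h'(\Gamma)^T\otimes SS^H\big]^{-1}\operatorname{vec}(S),
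$$

and the maximizers are again given by (8).

### B. From the Matrix RIT to Matrix SEFP

For $Y_m\in\mathbb C^{n_m\times d_m}$, let

$$
\begin{aligned}
J_{RQ}(x,\underline\Gamma,\underline Y)\triangleq\sum_{m=1}^M\Big[&2\sqrt{\omega_m}\,\Re\operatorname{tr}\big(c(\Gamma_m)^{1/2}S_m^HY_m\big)-\operatorname{tr}\big(Y_m^HF_mY_m\Gamma_m^2\big)\\
&-\operatorname{tr}\big(Y_m^HS_mS_m^HY_mb(\Gamma_m)\big)\Big].
\end{aligned}
\tag{10}
$$

**Theorem 2 (Matrix SEFP [1, Thm. 2]).** *For fixed $x$ and $\underline\Gamma$, the maximum of $J_{RQ}$ over $\underline Y$ equals $J_R(x,\underline\Gamma)$. It is attained only at*

$$
\operatorname{vec}(Y_m^\star)=\sqrt{\omega_m}\,D_m^{-1}a_m,\qquad m=1,\dots,M .
\tag{11}
$$

*Hence (1) is equivalent to maximizing $J_{RQ}$ jointly over $x$, $\underline\Gamma$, and $\underline Y$, and the optimal $\Gamma_m$ are those of Theorem 1. For any optimal $\Gamma_m$,*

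$$
Y_m^\star=\sqrt{\omega_m}\,F_m^{-1}S_mR_m^\dagger(I+R_m)^{-1/2}.
\tag{12}
$$

*Proof.* See Appendix B. ∎

### C. MM Interpretation

Choose $\underline\Gamma^{(t)}$ and $\underline Y^{(t)}$ optimally at an iterate $x^{(t)}$. The two theorems give

$$
J_{RQ}\big(x,\underline\Gamma^{(t)},\underline Y^{(t)}\big)\le J_R\big(x,\underline\Gamma^{(t)}\big)\le J(x),\qquad x\in\mathcal X,
$$

with equality throughout at $x=x^{(t)}$. This is the minorization property on which the algorithms of [1] rest. We do not revisit those algorithms or the XMMSE factorization [1, Thm. 3].

## IV. Interconnections with Earlier Proofs

### A. The Directional Proof

The proof in [1, Apps. A–C] diagonalizes $\Gamma$ and treats its eigenvectors one at a time. It applies the scalar bound to $R$ by functional calculus and sums Rayleigh quotients to obtain an intermediate lower bound. It must then identify that bound with $a^HD^{-1}a$. To do so, it shows that a matrix operator is self-adjoint and invertible, splits an operator equation into $d$ linear systems, applies the push-through identity, and reassembles and vectorizes the result.

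Appendix A also diagonalizes $\Gamma$. The new step is to diagonalize the receive-side pair $(F,SS^H)$ at the same time and to expand the rate in the same coordinates. Then $D$ is diagonal, its positivity and its inverse are visible, and there is no intermediate bound to identify. No matrix inequality is needed, and the rank of $R$ plays no part until (8) is solved.

### B. The XMMSE Route

The inequality $J_{RQ}\le J$ can also be extracted from [1, Sec. IV]. One writes the rate as an integral of matrix ratios, following [8], and applies the QT at each point of the interval. One then inserts a specially chosen path of auxiliary matrices and evaluates three moment integrals. Uniqueness of the optimal $\Gamma$ requires a further argument. The present proof needs no such path or moment identities, and it obtains the equality case together with the inequality.

### C. Origin of the Ingredients

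The scalar bound is due to [2], where it is derived from the concavity of $1/\log(1+1/\tau)=\tau h(1/\tau)$. That derivation uses a second-derivative computation and an auxiliary logarithmic inequality. Lemma 1 replaces both by the classical integral formula for the logarithmic mean [11].

Expanding in two eigenbases and applying a tangent bound to each pair of eigenvalues is the standard method for Klein's trace inequality [12]. The commutation of left and right multiplication is likewise a standard device in quantum information [13], [14]. Our contribution is to apply these ideas to the matrix RIT. The completion of the square in Appendix B is the usual QT argument [5], [6].

## V. Conclusion

In suitable coordinates, the matrix RIT is a nonnegative combination of scalar tangent bounds for the logarithmic mean. This observation proves the transform for all dimensions and ranks, determines all of its optimizers, and gives the closed-form SEFP update.

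## Appendix A: Proof of Theorem 1

The weights are nonnegative and each $\Gamma_m$ appears in one term only. It therefore suffices to show that $D\succ0$, that $a^HD^{-1}a\le\log\det(I+R)$ with equality exactly under (8), and that the solutions of (8) are as stated.

**Coordinates.** Let the unitary matrices $U$ and $\Xi$ diagonalize $F^{-1/2}SS^HF^{-1/2}$ and $\Gamma$, respectively. Put $T=F^{-1/2}U$ and $G=(g_{ki})=T^HS\,\Xi$. Then $T^HFT=I$, $TT^H=F^{-1}$, and

$$
GG^H=T^HSS^HT=\Lambda=\operatorname{diag}(\mu_k),\qquad
G^HG=\Xi^HR\,\Xi,\qquad
\Xi^H\Gamma\,\Xi=\Delta=\operatorname{diag}(\gamma_i),
\tag{13}
$$

where $\mu_k=\sum_i|g_{ki}|^2\ge0$ and $\gamma_i>0$.

**The rate.** By (5) and (13), $\det(I+R)=\det(I+GG^H)=\prod_k(1+\mu_k)$. Hence (3) gives

$$
\log\det(I+R)=\sum_k\frac{\mu_k}{h(\mu_k)}=\sum_{k,i}\frac{|g_{ki}|^2}{h(\mu_k)} .
\tag{14}
$$

**The transform.** The matrix $W=\bar\Xi\otimes T$ is invertible, and (5) gives

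$$
W^HDW=\Delta^2\otimes I+b(\Delta)\otimes\Lambda,\qquad W^Ha=\operatorname{vec}\big(G\,c(\Delta)^{1/2}\big).
\tag{15}
$$

The first matrix is diagonal, with entries $\gamma_i^2+b(\gamma_i)\mu_k=c(\gamma_i)\ell_{\gamma_i}(\mu_k)$. These are positive by Lemma 1, so $D\succ0$ and

$$
a^HD^{-1}a=(W^Ha)^H(W^HDW)^{-1}(W^Ha)=\sum_{k,i}\frac{|g_{ki}|^2}{\ell_{\gamma_i}(\mu_k)} .
\tag{16}
$$

**Comparison.** By Lemma 1, each term of (16) is at most the corresponding term of (14). The sums are equal if and only if

$$
(\gamma_i-\mu_k)\,g_{ki}=0\qquad\text{for all }k,i .
\tag{17}
$$

These numbers are the entries of

$$
G\Delta-\Lambda G=G(\Delta-G^HG)=T^HS(\Gamma-R)\,\Xi ,
$$

so (17) is equivalent to (8).

**Solutions of (8).** Since $F\succ0$, we have $\ker S=\ker R$. Thus (8) says that the range of $\Gamma-R$ lies in $\ker R$. If $R\succ0$, this means $\Gamma=R$. If $R$ is singular, it holds for every matrix (9), because the last $d-\kappa$ columns of $P$ span $\ker R$. In either case a solution exists, so the maximum in (7) is attained.

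For the converse in part 2, a Hermitian matrix $\Gamma-R$ with range in $\ker R$ vanishes on $(\ker R)^\perp$ and maps $\ker R$ into itself. Take the last $d-\kappa$ columns of $P$ to be its orthonormal eigenvectors in $\ker R$. Then $\Gamma$ has the form (9), and $\eta_j>0$ because $\Gamma\succ0$. ∎

## Appendix B: Proof of Theorem 2

Put $y=\operatorname{vec}(Y)$ and $y^\star=\sqrt\omega\,D^{-1}a$. By (5), $Dy=\operatorname{vec}\big(FY\Gamma^2+SS^HYb(\Gamma)\big)$, so (11) is the operator update of [1], and a term of (10) equals

$$
2\sqrt\omega\,\Re(a^Hy)-y^HDy=\omega\,a^HD^{-1}a-(y-y^\star)^HD(y-y^\star).
$$

Since $D\succ0$, this and Theorem 1 prove every assertion except (12).

If $\omega=0$, both sides of (12) vanish. Otherwise, let $\Gamma$ be optimal. From $y^\star=\sqrt\omega\,W(W^HDW)^{-1}W^Ha$ and (15), we get $Y^\star=TZ\,\Xi^H$, where

$$
z_{ki}=\frac{\sqrt\omega\,g_{ki}}{\sqrt{c(\gamma_i)}\,\ell_{\gamma_i}(\mu_k)}=\frac{\sqrt\omega\,g_{ki}}{\gamma_i\sqrt{1+\gamma_i}} .
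$$

The second equality holds because, by (17), either $g_{ki}=0$ or $\ell_{\gamma_i}(\mu_k)=h(\gamma_i)$.

Define $f(t)=1/(t\sqrt{1+t})$ for $t>0$ and $f(0)=0$. Then $Y^\star=\sqrt\omega\,TGf(\Delta)\Xi^H=\sqrt\omega\,F^{-1}Sf(\Gamma)$. By Theorem 1, $\Gamma$ and $R$ have a common eigenbasis, and their eigenvalues differ only on $\ker S$. Therefore $Sf(\Gamma)=Sf(R)=SR^\dagger(I+R)^{-1/2}$, which proves (12). ∎
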